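\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}

\title{A short proof that 3-colorable planar graphs\\
have a segment representation with 3 slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E.R.~Scheinerman conjectured, and D.~Gon\c{c}alves proved, that every
3-colored planar graph is the intersection graph of segments with three
slopes, one for each color. We give a short and self-contained proof of this
theorem. Like the original one, it starts from a possibly degenerate
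dissection of a triangle into triangles. A double count shows that the
dissection exists and that it remains a tiling under suitable perturbations.
A dimension count then replaces the case analysis of its degenerate points.
\end{abstract}

\section{Introduction}

A \emph{segment representation} of a graph $G$ is a family of line segments
${\bf v}$ in the plane, one for each vertex $v$, in which two segments meet
exactly when their vertices are adjacent. The existence of such a
representation for all planar graphs was conjectured by
E.R.~Scheinerman~\cite{S84}. H.~de Fraysseix and P.~Ossona de
Mendez~\cite{FO07} settled a case that includes the 3-colorable planar graphs,
and J.~Chalopin and D.~Gon\c{c}alves~\cite{CG09} settled the general case. A
second proof is due to D.~Gon\c{c}alves, L.~Isenmann and
C.~Pennarun~\cite{GIP18}.

We are concerned with the number of slopes. Two slopes are enough for
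bipartite planar graphs~\cite{CKU98,FOP94,HNZ91}, and three are enough for
triangle-free planar graphs~\cite{CCDMN02}. A \emph{3-slopes segment
representation} is one that has at most three slopes and whose parallel
segments are disjoint. A graph with such a representation is 3-colorable.
Scheinerman also conjectured the converse for planar graphs, and
D.~Gon\c{c}alves~\cite{G25} proved it in the following form.

\begin{theorem}\label{thm:main}
Let $G$ be a planar graph, properly colored with three colors. Then $G$ has a
3-slopes segment representation in which two segments are parallel if and only
if their vertices have the same color.
\end{theorem}

The proof in~\cite{G25}, which is the only one we know of, has three steps.
First, following S.~Felsner~\cite{F09}, a linear system is shown to be
nonsingular by comparing the signs of the perfect matchings of an auxiliary
graph. Second, its solution is turned into a dissection of a triangle, by means
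of an orientation argument, a drawing lemma from the literature, and an
induction on the number of zero entries. Third, a sweep from left to right
opens the points where 3, 5 or 6 segments meet. This last step goes through
many cases, which depend on the chords of a hexagon and on the shape of
representations obtained by induction.

The purpose of this paper is to give a simpler proof. We keep the overall plan
of~\cite{G25}: pass to a triangulation, start from the dissection, open its
degenerate points, and recurse in small triangles. The first two steps above
are replaced by one double count (Lemma~\ref{lem:cover}), which applies to
perturbed solutions as well. The third step is replaced by an extremal
argument (Lemma~\ref{lem:open}). We take a perturbation that is as little
degenerate as possible. If it were still degenerate, then counting ends of
segments would show that it has fewer lines than it has degrees of freedom. In
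particular, we never have to describe how a point with six segments opens up.
Besides linear algebra, only basic facts on plane graphs are used.

Several ingredients are older than~\cite{G25}. The study of dissections into
equilateral triangles by linear equations goes back to W.T.~Tutte~\cite{T48}.
We use one unknown per line, as do A.~Dr\'apal, C.~H\"am\"al\"ainen and
V.~Kala~\cite{DHK10}. Their paper contains Lemma~\ref{lem:onto} in an
equivalent form, proves that the solution gives a dissection when no two lines
coincide, and counts the segments of a dissection by their ends.
Lemma~\ref{lem:cover} is a discrete form of the usual winding number argument;
see~\cite{KS04} for related tilings built from planar graphs. Recursion in
separating triangles is a standard device, used for homothetic triangles
in~\cite{GLP19}. No result of these papers is assumed here.

Section~\ref{sec:term} reduces the problem to triangulations and fixes the
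notation. Section~\ref{sec:tilings} constructs the tilings and removes their
degeneracies when there is no separating triangle of a certain kind.
Section~\ref{sec:rep} deals with these triangles and completes the proof.

\section{Terminology}\label{sec:term}

Graphs are finite and simple, and colorings are proper. The three colors, and
also the three color classes, are called $A$, $B$ and $C$. A
\emph{triangulation} is a plane graph all of whose faces are bounded by
3-cycles. As observed in~\cite{G25}, it is enough to prove
Theorem~\ref{thm:main} for triangulations.

\begin{lemma}\label{lem:triangulate}
Every 3-colored planar graph $G$ is an induced subgraph, with the same colors,
of a 3-colored triangulation.
\end{lemma}

\begin{proof}
We may assume that $G$ has at least three vertices. Add edges to obtain a
triangulation, ignoring the colors. Subdivide each added edge by a vertex whose
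color is used by neither end. Now $G$ is an induced subgraph of a 3-colored
plane graph whose faces are bounded by cycles.

For $X=A,B,C$ in turn, put a new vertex of color $X$ in each non-triangular
face, and join it to all vertices of that face that are not in $X$. After the
first round, every non-triangular face is a quadrilateral with two opposite
vertices in $A$. After the second, it is a quadrilateral colored $A,B,A,B$.
After the third, only triangles remain.
\end{proof}

From now on, $T$ is a 3-colored triangulation with vertex set $V$ and outer
face $o$, and $n=|V|$. Direct its edges from $A$ to $B$, from $B$ to $C$, and
from $C$ to $A$. Every 3-cycle becomes a directed cycle, so it is either
\emph{clockwise} or \emph{counterclockwise}. A face is \emph{white} if it lies
to the left of its edges, and \emph{black} if it lies to their right. After
reflecting the drawing if necessary, we assume that $o$ is white, that is, that
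the outer cycle is clockwise. Each edge is incident with one face of each
color. Since there are $3n-6$ edges, there are $n-2$ faces of each color. The
\emph{neighbors} of a face are the faces across its three edges.

We draw in the plane
\[
\Pi=\{(x_A,x_B,x_C)\in\RR^3 : x_A+x_B+x_C=0\}.
\]
A \emph{placement} is a function $h\in\RR^V$. It gives each vertex $v$ of color
$X$ the line $\ell_v=\{x\in\Pi : x_X=h(v)\}$. These lines have three
directions, one per color, at angles of $60^\circ$. For an edge $uv$, let
$p_{uv}$ be the common point of $\ell_u$ and $\ell_v$. The \emph{segment} of
$v$ is
\[
{\bf v}=\operatorname{conv}\{p_{uv} : uv\in E(T)\}\subseteq \ell_v .
\]
Adjacent vertices thus always have intersecting segments. Our task is to choose
$h$ so that no other segments intersect.

For a face $f=abc$, with $a\in A$, $b\in B$ and $c\in C$, define the
\emph{size} and the \emph{triangle} of $f$ by
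\[
s(f)=s_h(f)=h(a)+h(b)+h(c),\qquad
\Delta_f=\operatorname{conv}\{p_{ab},p_{bc},p_{ca}\}.
\]
The corners of $\Delta_f$ are obtained from $(h(a),h(b),h(c))$ by subtracting
$s(f)$ from one coordinate. If $s(f)=0$, then $\Delta_f$ is a point and we call
$f$ \emph{null}. Otherwise $\Delta_f$ is an equilateral triangle. The
description of the corners gives two facts.
\begin{itemize}
\item[(F1)] A point $x\in\Pi$ lies in $\Delta_f$ if and only if the three
numbers $h(a)-x_A$, $h(b)-x_B$, $h(c)-x_C$ are all nonnegative or all
nonpositive.
\item[(F2)] If two faces $f$ and $g$ share an edge $uv$ and $g$ is not null,
then $\Delta_f$ is the image of $\Delta_g$ under the homothety with center
$p_{uv}$ and ratio $s(f)/s(g)$.
\end{itemize}

\begin{definition}
A placement $h$ is \emph{generic} if $h(u)\neq h(v)$ for all distinct $u,v$ of
the same color, and $h(a)+h(b)+h(c)\ne0$ for all
$(a,b,c)\in A\times B\times C$. In other words, the $n$ lines are distinct and
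no three are concurrent. A placement is \emph{good} if it is generic, its
segments lie in $\Delta_o$, and they form a segment representation of $T$.
\end{definition}

\begin{remark}\label{rem:stable}
Every placement close enough to a good one is good. Indeed, the signs of the
nonzero numbers $h(u)-h(v)$ and $h(a)+h(b)+h(c)$ above do not change. They
determine the position of each point $p_{uv}$ relative to each line. Hence they
determine which segments meet, and whether the segments lie in $\Delta_o$.
\end{remark}

\section{Placements and tilings}\label{sec:tilings}

We show in Subsection~\ref{ssec:system} that the sizes of the white faces can
be prescribed at will. In Subsection~\ref{ssec:tiling} we show that small sizes
with the right signs give a tiling of $\Delta_o$, and in
Subsection~\ref{ssec:open} that these sizes can all be made nonzero.

\subsection{The linear system}\label{ssec:system}

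\begin{lemma}\label{lem:cover}
For any placement, a point $x\in\Pi$ that is on none of the lines $\ell_v$ lies
in $\Delta_f$ for as many black faces $f$ as white faces $f$, the outer face
included.
\end{lemma}

\begin{proof}
Mark each vertex $v$, of color $X$ say, with the sign of $h(v)-x_X$. Call an
edge \emph{mixed} if its ends have different marks. By (F1), a face $f$ has no
mixed edge if $x\in\Delta_f$, and it has exactly two otherwise. Each mixed edge
belongs to one black face and to one white face. So the faces with
$x\notin\Delta_f$ are split equally between the two colors. The same is true of
all faces, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:onto}
For any real numbers $\sigma_f$ indexed by the white faces, there is a
placement with $s(f)=\sigma_f$ for every white face $f$.
\end{lemma}

\begin{proof}
Consider the linear map $\RR^V\to\RR^{n-2}$ sending $h$ to the sizes of the
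white faces, and let $h$ be in its kernel. By Lemma~\ref{lem:cover}, no black
triangle has an interior point, so all faces are null. Passing from face to
face, we see that $h$ is constant on each color class, and the three constants
sum to zero. The kernel thus has dimension at most 2, so the map is onto.
\end{proof}

\subsection{Admissible placements define tilings}\label{ssec:tiling}

\begin{definition}
A placement is \emph{admissible} if $o$ is not null and every non-null inner
white face $f$ satisfies the following conditions.
\begin{itemize}
\item $|s(f)|<\frac12|s(g)|$ for each of the three neighbors $g$ of $f$.
\item $s(f)$ has the same sign as $s(g)$ for at least two of these neighbors.
\end{itemize}
We fix two neighbors as in the second condition, and call them the
\emph{hosts} of $f$.
\end{definition}

Admissible placements exist: by Lemma~\ref{lem:onto}, we can give size 1 to $o$
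and size 0 to the other white faces. This choice corresponds to the dissection
used in~\cite{G25}.

Let $h$ be admissible, and let $g$ be a host of $f$. By (F2), $\Delta_f$ is a
copy of $\Delta_g$, scaled by a positive factor less than $\frac12$, that sits
in a corner of $\Delta_g$ (see Figure~\ref{fig:hosts}). Distinct faces hosted
by $g$ use distinct corners, so their triangles are disjoint. For each non-null
black face $g$, let $P_g$ be the closed convex polygon obtained from $\Delta_g$
by cutting off these triangles. The \emph{tiles} of $h$ are the polygons $P_g$
and the triangles $\Delta_f$ of the non-null inner white faces. Note that every
corner of a tile is a point $p_{uv}$ with $uv\in E(T)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\filldraw[fill=black!15] (0,0)--(0,-2)--(-1.732,-1)--cycle;
\filldraw[fill=black!15] (0,0)--(0,2)--(-1.732,1)--cycle;
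\filldraw[fill=black!15] (0,0)--(-2.078,1.2)--(-2.078,-1.2)--cycle;
\fill (0,0) circle (1.6pt) node[right] {$\Delta_f$};
\end{scope}
\begin{scope}[xshift=5cm]
\filldraw[fill=black!15] (0,-0.4)--(0,-2)--(-2.078,-0.8)--(-0.693,0)--cycle;
\filldraw[fill=black!15] (0,0.4)--(0,2)--(-2.078,0.8)--(-0.693,0)--cycle;
\filldraw[fill=black!15] (-0.693,0)--(-2.425,1)--(-2.425,-1)--cycle;
\draw[thick] (0,0.4)--(0,-0.4)--(-0.693,0)--cycle;
\fill (0,0.4) circle (1.3pt) node[right] {$p_{uv}$};
\fill (0,-0.4) circle (1.3pt) node[right] {$p_{uw}$};
\fill (-0.693,0) circle (1.3pt);
\node at (-1.35,0) {$p_{vw}$};
\node at (-0.7,-0.85) {$P_g$};
\node at (-0.7,0.85) {$P_{g'}$};
\node[right] at (0,1.8) {$\ell_u$};
\node[left] at (-2.425,-1.05) {$\ell_v$};
\node[left] at (-2.425,1.05) {$\ell_w$};
\end{scope}
\end{tikzpicture}
\caption{A white face $f=uvw$ and its three neighbors. (left) The face $f$ is
null. (right) The face $f$ has a small size. Its triangle is a corner of both
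$\Delta_g$ and $\Delta_{g'}$, where $g$ and $g'$ are its hosts across $uv$ and
$uw$.}
\label{fig:hosts}
\end{figure}

\begin{lemma}\label{lem:tiling}
The tiles of an admissible placement have pairwise disjoint interiors, and
their union is $\Delta_o$.
\end{lemma}

\begin{proof}
Let $x$ be a point on none of the lines, and suppose that $x\in\Delta_f$ for
$\beta$ black faces and for $\omega$ inner white faces. Each of these white
triangles is cut off from two black triangles and is itself a tile. So $x$ lies
in $(\beta-2\omega)+\omega=\beta-\omega$ tiles. By Lemma~\ref{lem:cover}, this
number is 1 if $x\in\Delta_o$, and it is 0 otherwise.
\end{proof}

\begin{lemma}\label{lem:good}
A placement that is admissible and generic is good, and none of its segments
meets the interior of a tile.
\end{lemma}

\begin{proof}
No face is null. Each inner face $f=uvw$ incident with a vertex $v$ has a side
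$[p_{uv},p_{vw}]$ of $\Delta_f$ on $\ell_v$. Going around $v$, we see that the
union of these sides is connected, so it equals ${\bf v}$. A side of a black
triangle $\Delta_g$ consists of a side of $P_g$ and of at most two sides of
white tiles. Hence ${\bf v}$ is a union of sides of tiles. By
Lemma~\ref{lem:tiling}, it lies in $\Delta_o$ and avoids the interior of every
tile.

Suppose that ${\bf u}$ and ${\bf v}$ meet at a point $q$, for distinct
non-adjacent vertices $u$ and $v$. By genericity, $\ell_u$ and $\ell_v$ are not
parallel and no third line contains $q$. So $q$ is not the point of an edge of
$T$, and hence not a corner of a tile. Therefore $q$ is in the relative
interior of a tile side along $\ell_u$, and also of a tile side along $\ell_v$.
Near $q$, these two tiles coincide with half-planes bounded by $\ell_u$ and by
$\ell_v$. They are thus distinct and their interiors meet, contrary to
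Lemma~\ref{lem:tiling}.
\end{proof}

\subsection{Removing the null faces}\label{ssec:open}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:open}
If no counterclockwise 3-cycle of $T$ has a vertex in its interior, then $T$
has a placement that is admissible and generic.
\end{lemma}

\begin{proof}
Choose an admissible placement $h$ whose set $N$ of null white faces is as
small as possible. Subject to this, let the number $m$ of distinct lines
$\ell_v$ be as large as possible. Consider the vector space
\[
D=\{d\in\RR^V : s_d(f)=0\text{ for all }f\in N\},
\qquad\text{so that}\qquad \dim D\ge n-|N|.
\]
Admissibility imposes only strict inequalities on the white faces outside $N$.
So for $d\in D$ and $\varepsilon$ small enough, $h+\varepsilon d$ is admissible
and has the same set $N$. If $N$ is empty, then all placements near $h$ are
admissible, and we can take a generic one. Assume from now on that $N$ is not
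empty.

Let $D'$ be the space of all $d\in\RR^V$ such that $d(u)=d(v)$ whenever
$\ell_u=\ell_v$. It has dimension $m$. We have $D\subseteq D'$, since for
$d\in D\setminus D'$ and small $\varepsilon\ne0$ the placement
$h+\varepsilon d$ would have more than $m$ lines. The constant function 1 lies
in $D'$, but not in $D$ because $N$ is not empty. Hence
\begin{equation}\label{eq:lower}
m>n-|N|.
\end{equation}
We will contradict this by counting ends of segments. The first claim shows
that the faces of $N$ provide no ends.

\begin{claim}\label{cl:six}
Let $f\in N$ and $\Delta_f=\{q\}$. Then six black triangles have a corner at
$q$, one in each of the six sectors formed by the three directions.
\end{claim}

\begin{proof}
Let $K$ be the set of all faces, black or white, whose triangle is $\{q\}$. Let
$\partial K$ be the set of edges incident with exactly one face of $K$. This
set is not empty, as $f\in K$ and $o\notin K$, and it has even degree at each
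vertex. So it contains a cycle, and $|\partial K|\ge3$.

Let $uv\in\partial K$, and let $g$ be the face outside $K$ incident with $uv$.
Since $p_{uv}=q$, the face $g$ is not null and $q$ is a corner of $\Delta_g$.
The three corners of $\Delta_g$ are distinct, so distinct edges of $\partial K$
give distinct faces $g$. As $g$ has a null neighbor, admissibility implies that
$g$ is black or $g=o$. If $g$ is black, then its corner $q$ is not cut off,
because the face across $uv$ is null. The tile $P_g$ then has an angle of
$60^\circ$ at $q$.

If $g=o$ for some edge of $\partial K$, then $q$ is a corner of $\Delta_o$, and
the other edges give at least two tiles with an angle of $60^\circ$ there. This
contradicts Lemma~\ref{lem:tiling}. So every edge of $\partial K$ has its white
face in $K$ and its black face outside $K$. Counting the edges of the white
faces and of the black faces of $K$, we get
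\[
|\partial K|=3\,\bigl(\#\{\text{white faces in }K\}
                     -\#\{\text{black faces in }K\}\bigr).
\]

Suppose that $|\partial K|=3$. Then $\partial K$ is a 3-cycle and, since
$o\notin K$, the set $K$ consists of the faces inside it. This cycle has white
faces along its inner side, so it is counterclockwise. By the hypothesis of the
lemma, $K=\{f\}$. The three neighbors of $f$ are thus non-null, and two of them
have sizes of the same sign. By Lemma~\ref{lem:onto}, there is $d\in\RR^V$ for
which $f$ has size 1 and the other white faces have size 0. If $\varepsilon$ is
small and has that sign, then $h+\varepsilon d$ is admissible and has fewer
null white faces than $h$, a contradiction.

Hence $|\partial K|\ge6$, and at least six tiles $P_g$ have an angle of
$60^\circ$ at $q$. By Lemma~\ref{lem:tiling}, they occupy distinct sectors.
\end{proof}

\begin{claim}\label{cl:count}
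We have $m\le n-|N|$.
\end{claim}

\begin{proof}
For each of the $m$ lines $\ell$, let $I_\ell$ be the convex hull of the
segments ${\bf v}$ with $\ell_v=\ell$. If the triangle of a non-null face has a
side on $\ell$, then $I_\ell$ contains this side. So by Claim~\ref{cl:six}, if
$\ell$ passes through the point of a face of $N$, then $I_\ell$ extends beyond
this point in both directions. Every vertex is incident with a white face, null
or not, and in both cases we see that $I_\ell$ is not a single point. There are
thus exactly $2m$ \emph{ends}, by which we mean pairs $(\ell,q)$ where $q$ is
an endpoint of $I_\ell$.

Each end has the form $(\ell_u,p_{uv})$ for some edge $uv$. Charge it to the
white face incident with $uv$. By the above, this face is not in $N$. A face
has six pairs of this form, so $o$ is charged at most six times. Now let
$f=uvw$ be a non-null inner white face, with hosts $g$ across $uv$ and $g'$
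across $uw$, as in Figure~\ref{fig:hosts}. By (F2), the pairs
$(\ell_u,p_{uw})$ and $(\ell_v,p_{vw})$ are not ends, because in each of them
the point is in the relative interior of the side of $\Delta_g$ on that line.
In the same way, $\Delta_{g'}$ shows that $(\ell_u,p_{uv})$ and
$(\ell_w,p_{vw})$ are not ends. So $f$ is charged at most twice. There are
$n-3-|N|$ such faces $f$, and therefore $2m\le 6+2(n-3-|N|)$.
\end{proof}

Claim~\ref{cl:count} contradicts~\eqref{eq:lower}, and this proves the lemma.
\end{proof}

\section{3-slopes segment representations}\label{sec:rep}

By Lemma~\ref{lem:triangulate}, Theorem~\ref{thm:main} is a consequence of the
next proposition. Indeed, the segments of a good placement have positive
length, their slopes correspond to the colors, and parallel ones lie on
distinct lines. To represent an induced subgraph, we discard the other
segments.

\begin{proposition}\label{prop:good}
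Every 3-colored triangulation $T$ has a good placement.
\end{proposition}

\begin{proof}
We use induction on $n$. Two 3-cycles of a plane graph cannot cross, so their
interiors are nested or disjoint. Let $\mathcal M$ be the set of
counterclockwise 3-cycles of $T$ whose interiors are maximal among such cycles.
These interiors are pairwise disjoint. Delete all the vertices that they
contain. In the resulting triangulation $T'$, each $t\in\mathcal M$ bounds an
inner white face, which we also call $t$, and no counterclockwise 3-cycle has a
vertex in its interior. By Lemmas~\ref{lem:open} and~\ref{lem:good}, $T'$ has a
good placement $h'$ for which the triangles $\Delta_t$, $t\in\mathcal M$, are
tiles. Their interiors are pairwise disjoint, and they are avoided by the
segments of $T'$. If $n=3$, then $T'=T$ and we are done.

For $t\in\mathcal M$, let $T_t$ be the triangulation formed by $t$ and its
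interior. The outer cycle of $T$ is clockwise, so it is not $t$, and $T_t$ has
fewer vertices than $T$. By induction, $T_t$ has a good placement $h_t$. (Being
good does not depend on which faces are called white.) Apply to it a map
$x\mapsto\lambda x+\tau$ of $\Pi$, with $\lambda=s_{h'}(t)/s_{h_t}(t)\neq0$ and
a suitable $\tau\in\Pi$, so that it agrees with $h'$ on the three vertices of
$t$. Then $h'$ and the placements $h_t$ combine into a placement $h$ of $T$.

By Remark~\ref{rem:stable}, we may slightly change the values of $h$ on
$V\setminus V(T')$ while keeping each $h_t$ good. Each of the finitely many
equations forbidden by genericity either involves one of these values, or
involves only $h'$ and does not hold. So we may assume that $h$ is generic.

All segments of $T_t$ lie in $\Delta_t$. In particular, those of its three
outer vertices are the sides of $\Delta_t$, which are contained in segments of
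$T'$. Hence a vertex of $T'$ has the same segment in $T$ as in $T'$, and an
inner vertex of $T_t$ has the same segment in $T$ as in $T_t$. All these
segments lie in $\Delta_o$.

It remains to show that if ${\bf u}$ and ${\bf v}$ meet at a point $q$, with
$u\ne v$, then $uv$ is an edge. This holds if both vertices are in $T'$. So let
$v$ be an inner vertex of some $T_t$, which implies $q\in\Delta_t$. If $q$ is
in the interior of $\Delta_t$, then $u$ is also an inner vertex of $T_t$, as
all other segments avoid this interior. Otherwise $q$ is on the side of
$\Delta_t$ that belongs to some vertex $w$ of $t$. Since no three lines are
concurrent, $u=w$. In both cases the segments of $u$ and $v$ in the placement
$h_t$ meet, so $uv$ is an edge of $T_t$.
\end{proof}

\section{Conclusion}

The representations built above have some further properties. No three segments
share a point. Prolonging every segment slightly at both ends creates no new
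intersection and turns each contact into a crossing. An affine map turns the
three slopes into any three prescribed ones.

The argument is specific to three colors, since it relies on the black and
white coloring of the faces. In fact, Theorem~\ref{thm:main} has no analogue
for four colors: some planar graphs have no representation with four slopes in
which parallel segments are disjoint~\cite{G20}.

\end{document}
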